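\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title[Monotone fibers and optimal stability]
{A short proof of the sharp fractional Hardy--Maz'ya inequality:
monotone fibers and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq2$, $0<s<1$, $p>1$, and $\tau>0$, let $\Lambda_{d,s,p,\tau}$ be
the best coefficient of Maz'ya's remainder in the fractional Hardy
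inequality on a half-space. Deng and Yang reduced this coefficient to
$d=2$. For $p=2$, they showed that it is given by a simple angular
eigenvalue, that it is not attained, and that the inequality is stable.
We give a short proof of these results. By the binomial series, each
Mellin fiber equals the zero fiber plus a sum of squares with explicit
coefficients. This one identity replaces the diamagnetic comparison, the
high-frequency estimates, and analytic perturbation theory. It also shows
that the best stability coefficient is the smaller of two spectral gaps.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$, $0<s<1$, $p>1$, and $\tau>0$. For a function $u$ on
$\R^d_+=\{x_d>0\}$, the Hardy deficit and the Maz'ya remainder are
\[
 \begin{split}
 \mathcal H_{d,s,p}[u]&=\int_{\R^d_+}\int_{\R^d_+}
 \frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy
 -\mathcal D_{d,s,p}\int_{\R^d_+}\frac{|u|^p}{x_d^{sp}}\,dx,\\
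 \mathcal R_{d,s,p,\tau}[u]&=\int_{\R^d_+}
 \frac{x_d^{\tau-sp}|u|^p}{(x_{d-1}^2+x_d^2)^{\tau/2}}\,dx,
 \end{split}
\]
where
\begin{equation}\label{eq:D}
 \mathcal D_{d,s,p}=
 \frac{2\pi^{(d-1)/2}\Gamma((1+sp)/2)}{\Gamma((d+sp)/2)}
 \int_0^1\frac{|1-t^{(sp-1)/p}|^p}{(1-t)^{1+sp}}\,dt.
\end{equation}
The subject of this paper is the number
\[
 \Lambda_{d,s,p,\tau}=\inf_{u\in C_c^\infty(\R^d_+)\setminus\{0\}}
 \frac{\mathcal H_{d,s,p}[u]}{\mathcal R_{d,s,p,\tau}[u]}.
\]

The sharp inequality $\mathcal H_{d,s,p}\geq0$ is due to Bogdan and Dyda
\cite{BD} for $p=2$ and to Frank and Seiringer \cite{FS} in general.
For the gradient energy, the remainder was introduced by Maz'ya (see
\cite{Mazya}) and generalized by Tidblom \cite{Tidblom}. Its best
coefficient for $p=2$ and $\tau=1$ is an angular eigenvalue, by work of
Maz'ya and Shaposhnikova \cite{MS}. Kijaczko and Szczukiewicz \cite{KS}
proved that the fractional coefficient is positive. For stability of the
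fractional Hardy inequality on the whole space, see Banerjee, Ganguly, and
Sahu \cite{BGS}.

The sharp half-space problem was solved by Deng and Yang \cite{DY}, whose
proof is the only one we know. We give a simpler proof of their
Theorems~1.1--1.3, in the full range of parameters, and keep their
numbering. For $p=2$, the \emph{energy space} means the completion of
$C_c^\infty(\R^d_+)$ in the norm
$(\mathcal H_{d,s,2}+\mathcal R_{d,s,2,\tau})^{1/2}$.

\begin{theorem}[Reduction to the plane]\label{thm:dim}
For $d\geq2$, $0<s<1$, $p>1$, and $\tau>0$,
\begin{equation}\label{eq:dim}
 \Lambda_{d,s,p,\tau}=A_{d,s,p}\Lambda_{2,s,p,\tau},\qquad
 A_{d,s,p}=\frac{\pi^{(d-2)/2}\Gamma(1+sp/2)}{\Gamma((d+sp)/2)}.
\end{equation}
If $p=2$, no nonzero element of the energy space attains the infimum.
\end{theorem}

For $d=p=2$, we drop the indices and write $\mathcal H$, $\mathcal R$, and
$\Lambda$. Functions may be complex valued; this does not change any of
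the quadratic constants. On $\R\times(0,\pi)^2$, consider the measure
\[
 d\nu=K(q,\theta-\varphi)\,dq\,d\theta\,d\varphi,\qquad
 K(q,\alpha)=(2\cosh q-2\cos\alpha)^{-1-s}.
\]
The Mellin fiber at frequency $\xi\in\R$ is the form on
$C_c^\infty(0,\pi)$ given by
\begin{equation}\label{eq:b}
 \begin{split}
 \mathfrak b_\xi[\psi]={}&\int\Bigl\{\cosh((1-s)q)
 \bigl(|\psi(\theta)|^2+|\psi(\varphi)|^2\bigr)
 -2\cos(\xi q)\re\bigl(\psi(\theta)\overline{\psi(\varphi)}\bigr)
 \Bigr\}\,d\nu\\
 &-\mathcal D_{2,s,2}\int_0^\pi(\sin\theta)^{-2s}|\psi|^2\,d\theta.
 \end{split}
\end{equation}
Let $H=L^2((0,\pi),(\sin\theta)^{\tau-2s}d\theta)$, with norm $\|\cdot\|$
and inner product $\langle\cdot,\cdot\rangle$. By
Proposition~\ref{prop:closed}, the fibers are closable in $H$, their
closures share a domain $\mathscr Y$, and the corresponding operators have
compact resolvent. Their eigenvalues, with multiplicity, are denoted by
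$\lambda_1(\xi)\leq\lambda_2(\xi)\leq\cdots$.

\begin{theorem}[The planar constant]\label{thm:sharp}
For $0<s<1$ and $\tau>0$, one has $\Lambda=\lambda_1(0)>0$. This
eigenvalue is simple, with an eigenfunction $\phi$ such that $\phi>0$
almost everywhere and $\|\phi\|=1$. No nonzero element of the energy space
attains $\Lambda$.
\end{theorem}

To a function $u$ on $\R^2_+$ we associate
\[
 w(t,\theta)=e^{(1-s)t}u(e^t\cos\theta,e^t\sin\theta)
\]
and its unitary Fourier transform $\widehat w(\xi)=\widehat w(\xi,\cdot)$
in $t$. Put $P\psi=\langle\psi,\phi\rangle\phi$, $Q=I-P$, and
$h(\xi)=\min\{\xi^2,1\}$. The distance introduced in \cite{DY} is
\[
 \Dist(u)^2=\int_\R\mathfrak n_\xi[\widehat w(\xi)]\,d\xi,\qquad
 \mathfrak n_\xi[\psi]=\|Q\psi\|^2+h(\xi)\|P\psi\|^2.
\]

\begin{theorem}[Stability with the best coefficient]\label{thm:stab}
For $0<s<1$ and $\tau>0$, put
\begin{equation}\label{eq:gamma}
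 \gamma=\min\{\lambda_2(0)-\lambda_1(0),\ \lambda_1(1)-\lambda_1(0)\},
 \qquad \kappa=\int q^2\phi(\theta)\phi(\varphi)\,d\nu.
\end{equation}
Then $0<\gamma<\kappa<\infty$, and on the energy space
\begin{equation}\label{eq:stab}
 \mathcal H[u]-\Lambda\mathcal R[u]\geq\gamma\Dist(u)^2.
\end{equation}
The coefficient $\gamma$ is optimal, and the inequality is strict for
$u\neq0$. There is also $C=C(s,\tau)$ such that
\begin{equation}\label{eq:disp}
 \frac{\kappa\xi^2}{1+C\xi^2}\leq\lambda_1(\xi)-\Lambda\leq\kappa\xi^2
 \qquad(\xi\in\R).
\end{equation}
In particular, $\lambda_1(\xi)=\Lambda+\kappa\xi^2+O(\xi^4)$ as $\xi\to0$.
\end{theorem}

The formula for $\gamma$ appears to be new. In \cite[Theorem~1.4]{DY},
the best coefficient is expressed as a minimum over all frequencies, and
the minimizing frequencies are not located.

\begin{remark}[Method and sources]
In \cite{DY}, the difference $\mathfrak b_\xi-\mathfrak b_0$ is estimated
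in absolute value. Stability then needs analytic perturbation theory for
small $\xi$, a strict diamagnetic inequality and resolvent continuity for
intermediate $\xi$, and an oscillatory estimate for large $\xi$.
Non-attainment of the best stability coefficient needs analytic Fredholm
theory. Our observation is that $\mathfrak b_\xi-\mathfrak b_0$ is a sum
of squares whose coefficients are increasing and concave in $\xi^2$
(Lemma~\ref{lem:series}). Hence
\[
 \mathfrak b_\xi\geq(1-h(\xi))\,\mathfrak b_0+h(\xi)\,\mathfrak b_1,
\]
which gives \eqref{eq:stab} at all frequencies at once.

The expansion behind this is the classical Gegenbauer expansion. It is an
elementary form of the diagonalization of the fractional Laplacian by the
Mellin transform and spherical harmonics; see \cite{Herbst,Yafaev,DG}.
From \cite{DY} we take the fibers, the idea of closing them in ground-state
form, and the argument of Section~\ref{sec:dim}. The substitution and the
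chaining in Lemma~\ref{lem:compact} adapt devices used in
\cite[Section~8]{DY} for the limit $s\uparrow1$. Here they remove the need
for the inequality of \cite{KS}, on which the proof in \cite{DY} rests.
\end{remark}

Apart from basic functional analysis, we use two published results. One
is the compactness of $H^s(I)\hookrightarrow L^2(I)$ for a bounded
interval $I$ \cite[Theorem~7.1]{DPV}. The other is the Hardy ground-state
identity \cite[Theorem~1.2]{FS}: for $u\in C_c^\infty(\R^2_+)$,
\begin{equation}\label{eq:FS}
 \mathcal H[u]=E_{s-1/2}[u],\qquad
 E_\beta[u]=\int_{\R^2_+}\int_{\R^2_+}
 \frac{|x_2^{-\beta}u(x)-y_2^{-\beta}u(y)|^2}{|x-y|^{2+2s}}
 (x_2y_2)^\beta\,dx\,dy.
\end{equation}
The case $s=1/2$, excluded in \cite{FS}, is trivial because
$\mathcal D_{2,1/2,2}=0$.

Section~\ref{sec:dim} proves \eqref{eq:dim}. Section~\ref{sec:fibers}
expands the fibers, and Section~\ref{sec:angular} treats the zero fiber.
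The three theorems are completed in Section~\ref{sec:main}.
Section~\ref{sec:more}, which is not needed for them, recovers
Theorems~1.4 and~1.5 of \cite{DY} as well. We do not reprove the other
results of that paper, such as the limits as $s\uparrow1$.

\section{Dimensional reduction for general powers}\label{sec:dim}

\begin{proof}[Proof of \eqref{eq:dim}]
We may assume $n=d-2\geq1$. Let $A=A_{d,s,p}$, so that
$\mathcal D_{d,s,p}=A\mathcal D_{2,s,p}$ by \eqref{eq:D}. In the variables
$x=(z,X)\in\R^n\times\R^2_+$, the double integral in
$\mathcal H_{d,s,p}[u]$ is
\begin{equation}\label{eq:slices}
 \int_{\R^2_+}\int_{\R^2_+}\int_{\R^n}
 \|u(\cdot,X)-u(\cdot-\zeta,Y)\|_{L^p(\R^n)}^p\,
 k(\zeta,X-Y)\,d\zeta\,dX\,dY,
\end{equation}
where $k(\zeta,Z)=(|\zeta|^2+|Z|^2)^{-(d+sp)/2}$ has the marginals
\begin{equation}\label{eq:marginals}
 \int_{\R^n}k\,d\zeta=A|Z|^{-2-sp},\qquad
 \int_{\R^2}k\,dZ=C|\zeta|^{-n-sp}.
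\end{equation}

For $u\in C_c^\infty(\R^d_+)$, let $U(X)=\|u(\cdot,X)\|_{L^p(\R^n)}$. The
norm in \eqref{eq:slices} is at least $|U(X)-U(Y)|$. Therefore
\begin{equation}\label{eq:contraction}
 \mathcal H_{d,s,p}[u]\geq A\mathcal H_{2,s,p}[U],\qquad
 \mathcal R_{d,s,p,\tau}[u]=\mathcal R_{2,s,p,\tau}[U].
\end{equation}
Since $U$ is Lipschitz with compact support in $\R^2_+$, both planar
functionals converge along its mollifications. This proves
$\Lambda_{d,s,p,\tau}\geq A\Lambda_{2,s,p,\tau}$.

Conversely, let $u_R(z,X)=R^{-n/p}\chi(z/R)v(X)$, with
$v\in C_c^\infty(\R^2_+)$, $\chi\in C_c^\infty(\R^n)$, and
$\|\chi\|_{L^p}=1$. The weighted integrals of $u_R$ equal those of $v$.
The norm in \eqref{eq:slices} becomes
$\|v(X)\chi-v(Y)\chi(\cdot-\zeta/R)\|_{L^p}$, which tends to
$|v(X)-v(Y)|$ as $R\to\infty$. For $R\geq1$, it is at most
\[
 |v(X)-v(Y)|+C|v(Y)|\min\{|\zeta|,1\}.
\]
By \eqref{eq:marginals}, the $p$th power of this bound is integrable
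against $k$. Dominated convergence gives
$\mathcal H_{d,s,p}[u_R]\to A\mathcal H_{2,s,p}[v]$, and the opposite
inequality follows.
\end{proof}

\section{Mellin fibers as sums of squares}\label{sec:fibers}

From now on $p=2$, and the positive constants $c,C$ may depend on $s$ and
$\tau$. We write $\|\cdot\|_2$ for unweighted $L^2$ norms. The kernel
satisfies $K(q,\alpha)\asymp(q^2+\alpha^2)^{-1-s}$ for
$|q|,|\alpha|\leq\pi$, and $K\leq Ce^{-|q|}$ for $|q|\geq\pi$. Thus
\begin{equation}\label{eq:kernel}
 \int_{-\pi}^\pi\int_\R q^2K\,dq\,d\alpha<\infty,\qquad
 \int_\R K(q,\alpha)\,dq\geq c|\alpha|^{-1-2s}\quad(0<|\alpha|<\pi).
\end{equation}
The first bound gives
$\int q^2|\psi(\theta)\psi(\varphi)|\,d\nu\leq C\|\psi\|_2^2$. Hence the
absolutely convergent integrals
\[
 \mathfrak c[\psi]=\int q^2
 \re\bigl(\psi(\theta)\overline{\psi(\varphi)}\bigr)\,d\nu,\qquad
 \mathfrak d_\xi[\psi]=\int2(1-\cos\xi q)
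 \re\bigl(\psi(\theta)\overline{\psi(\varphi)}\bigr)\,d\nu
\]
define bounded forms on $L^2(0,\pi)$, and \eqref{eq:b} reads
\[
 \mathfrak b_\xi=\mathfrak b_0+\mathfrak d_\xi.
\]

\begin{lemma}[Sum of squares]\label{lem:series}
Let $m_N=N+1+s$. There are nonnegative quadratic forms $\mathfrak p_N$ on
$L^2(0,\pi)$, with no common zero other than $\psi=0$, such that
\begin{equation}\label{eq:series}
 \mathfrak c=\sum_{N\geq0}\mathfrak p_N,\qquad
 \mathfrak d_\xi=\sum_{N\geq0}\frac{\xi^2}{1+\xi^2/m_N^2}\,\mathfrak p_N.
\end{equation}
Consequently, for $\psi\neq0$ and $\xi\neq0$,
\begin{gather}
 0<\frac{\xi^2}{1+\xi^2}\,\mathfrak c[\psi]\leq\mathfrak d_\xi[\psi]
 <\xi^2\mathfrak c[\psi],\label{eq:dc}\\
 \mathfrak d_\xi[\psi]\geq h(\xi)\,\mathfrak d_1[\psi],
 \quad\text{with equality only if }|\xi|=1.\label{eq:concave}
\end{gather}
\end{lemma}

\begin{proof}
The binomial series $(1-z)^{-1-s}=\sum_{j\geq0}c_jz^j$ has coefficients
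$c_j=\prod_{i=1}^j(1+s/i)\geq1$. For fixed $q\neq0$,
\[
 K(q,\alpha)=e^{-(1+s)|q|}\bigl|1-e^{-|q|+i\alpha}\bigr|^{-2-2s}
 =\sum_{j,k\geq0}c_jc_ke^{-m_{j+k}|q|}e^{i(j-k)\alpha},
\]
uniformly in $\alpha$. With
$\psi_n=\int_0^\pi e^{in\theta}\psi(\theta)\,d\theta$, it follows that
\[
 \int_0^\pi\int_0^\pi K(q,\theta-\varphi)
 \psi(\theta)\overline{\psi(\varphi)}\,d\theta\,d\varphi
 =\sum_{j,k\geq0}c_jc_ke^{-m_{j+k}|q|}|\psi_{j-k}|^2.
\]
All terms are nonnegative, so we may integrate them one by one, using
\[
 \int_\R q^2e^{-m|q|}\,dq=\frac4{m^3},\qquad
 \int_\R2(1-\cos\xi q)e^{-m|q|}\,dq
 =\frac4{m^3}\,\frac{\xi^2}{1+\xi^2/m^2}.
\]
This gives \eqref{eq:series} with
$\mathfrak p_N[\psi]=4m_N^{-3}\sum_{j+k=N}c_jc_k|\psi_{j-k}|^2$. If all
$\mathfrak p_N[\psi]$ vanish, then so do all Fourier coefficients of the
zero extension of $\psi$ to $(-\pi,\pi)$, and $\psi=0$.

The bounds \eqref{eq:dc} follow termwise. So does \eqref{eq:concave}:
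each coefficient in \eqref{eq:series} increases strictly with $|\xi|$, and
decreases strictly after division by $\xi^2$.
\end{proof}

For a measurable function $\psi$ on $(0,\pi)$, put
$f=(\sin\theta)^{1/2-s}\psi$ and define $\mathfrak g[\psi]\in[0,\infty]$ by
\begin{equation}\label{eq:g}
 \mathfrak g[\psi]=\int(\sin\theta\sin\varphi)^{s-1/2}
 \Bigl\{|f(\theta)-f(\varphi)|^2+\bigl(\cosh\tfrac q2-1\bigr)
 \bigl(|f(\theta)|^2+|f(\varphi)|^2\bigr)\Bigr\}\,d\nu.
\end{equation}

\begin{lemma}[Fiber decomposition]\label{lem:fibers}
For $u\in C_c^\infty(\R^2_+)$,
\begin{equation}\label{eq:direct}
 \mathcal H[u]=\int_\R\mathfrak b_\xi[\widehat w(\xi)]\,d\xi,\qquad
 \mathcal R[u]=\int_\R\|\widehat w(\xi)\|^2\,d\xi.
\end{equation}
For $\psi\in C_c^\infty(0,\pi)$, one has
$\mathfrak b_0[\psi]=\mathfrak g[\psi]<\infty$.
\end{lemma}

\begin{proof}
Let $x=e^t(\cos\theta,\sin\theta)$ and
$y=e^{t-q}(\cos\varphi,\sin\varphi)$. Then
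\[
 \frac{|u|^2}{x_2^{2s}}\,dx=\frac{|w|^2}{(\sin\theta)^{2s}}\,dt\,d\theta,
 \qquad
 \frac{dx\,dy}{|x-y|^{2+2s}}=e^{(1-s)(2t-q)}\,dt\,d\nu.
\]
The first identity and Plancherel's theorem take care of $\mathcal R[u]$
and of the Hardy term. Put $b=1-s+\beta$ and $z=(\sin\theta)^{-\beta}w$.
The second identity and Plancherel's theorem give
\[
 E_\beta[u]=\int_\R\int(\sin\theta\sin\varphi)^\beta
 \bigl|e^{-bq/2}Z-e^{bq/2-i\xi q}Z'\bigr|^2\,d\nu\,d\xi,
\]
where $Z=\widehat z(\xi,\theta)$ and $Z'=\widehat z(\xi,\varphi)$. As $K$
is even in $q$, the square may be replaced by its even part,
\begin{equation}\label{eq:even}
 |Z-Z'|^2+(\cosh bq-1)(|Z|^2+|Z'|^2)+2(1-\cos\xi q)\re(Z\overline{Z'}).
\end{equation}
The choice $\beta=0$ yields \eqref{eq:direct}.

For every $\beta$, the last term of \eqref{eq:even} contributes the same
finite number $J=\int\mathfrak d_\xi[\widehat w(\xi)]\,d\xi$. Take
$w=\chi(t)\psi(\theta)$ with $\chi\in C_c^\infty(\R)$ and $\|\chi\|_2=1$.
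Then $\mathcal H[u]=\mathfrak b_0[\psi]+J$ and
$E_{s-1/2}[u]=\mathfrak g[\psi]+J$. These are finite and equal by
\eqref{eq:FS}.
\end{proof}

\section{Angular compactness and the ground state}\label{sec:angular}

\begin{lemma}[Compactness]\label{lem:compact}
For every $\sigma>0$, the set $\{\psi:\mathfrak g[\psi]\leq1\}$ is a
relatively compact subset of $L^2((0,\pi),(\sin\theta)^{\sigma-2s}d\theta)$.
In particular, taking $\sigma=\tau$ and $\sigma=2s$,
\begin{equation}\label{eq:coercive}
 \|\psi\|^2+\|\psi\|_2^2\leq C\mathfrak g[\psi].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak g[\psi]\leq1$. Put $\ell=\log\tan(\theta/2)$,
$\ell'=\log\tan(\varphi/2)$, and $F(\ell)=f(\theta)$. Since
$d\theta/d\ell=\sin\theta=\sech\ell$,
\begin{equation}\label{eq:sech}
 \int_0^\pi(\sin\theta)^{\sigma-2s}|\psi|^2\,d\theta
 =\int_\R(\sech\ell)^\sigma|F|^2\,d\ell.
\end{equation}
If $|\ell-\ell'|\leq2$, then $\sin\varphi\asymp\sin\theta$ and
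$|\theta-\varphi|\asymp|\ell-\ell'|\sin\theta$, so
\[
 \frac{(\sin\theta\sin\varphi)^{s-1/2}}{|\theta-\varphi|^{1+2s}}
 \,d\theta\,d\varphi\asymp\frac{d\ell\,d\ell'}{|\ell-\ell'|^{1+2s}}.
\]
Apply \eqref{eq:kernel} to the first term in \eqref{eq:g}, and restrict
the second to $1<q<2$ and $\ell,\ell'\in(0,1)$. The result is
\begin{equation}\label{eq:flat}
 \iint_{|\ell-\ell'|\leq2}
 \frac{|F(\ell)-F(\ell')|^2}{|\ell-\ell'|^{1+2s}}\,d\ell\,d\ell'
 +\int_0^1|F|^2\,d\ell\leq C.
\end{equation}
Let $I_k=(k,k+1)$ for $k\in\mathbb Z$. By \eqref{eq:flat} and the triangle
inequality in $L^2(I_k\times I_{k\pm1})$,
\[
 \|F\|_{L^2(I_{k\pm1})}\leq\|F\|_{L^2(I_k)}+C,
 \qquad\text{and so}\qquad \|F\|_{L^2(I_k)}\leq C(1+|k|).
\]
The weight in \eqref{eq:sech} decays exponentially, so the tails of that
integral are uniformly small. On each $I_k$, the functions $F$ are bounded
in $H^s(I_k)$ and hence relatively compact in $L^2(I_k)$.
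\end{proof}

\begin{proposition}[Closed forms]\label{prop:closed}
Let $\mathscr Y$ be the closure of $C_c^\infty(0,\pi)$ in
$\{\mathfrak g<\infty\}$ for the norm $\mathfrak g^{1/2}$. The closure of
$\mathfrak b_\xi$ in $H$ is the form $\mathfrak g+\mathfrak d_\xi$ on
$\mathscr Y$, which we still call $\mathfrak b_\xi$. Its operator has
compact resolvent, and $\lambda_1(\xi)>0$. The map $u\mapsto w$ identifies
the planar energy space with
\[
 \mathscr X=\Bigl\{w\in L^2(\R;\mathscr Y):\ \|w\|_{\mathscr X}^2=
 \int_\R\bigl(\mathfrak b_\xi[\widehat w(\xi)]
 +\|\widehat w(\xi)\|^2\bigr)\,d\xi<\infty\Bigr\},
\]
and \eqref{eq:direct} holds on this space.
\end{proposition}

\begin{proof}
By \eqref{eq:coercive} and Fatou's lemma, $\{\mathfrak g<\infty\}$ is a
Hilbert space. Thus so is $\mathscr Y$, and it embeds compactly in $H$ and
in $L^2(0,\pi)$ by Lemma~\ref{lem:compact}. From \eqref{eq:dc} and
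\eqref{eq:coercive},
\begin{equation}\label{eq:equiv}
 \mathfrak g\leq\mathfrak g+\mathfrak d_\xi\leq(1+C\xi^2)\,\mathfrak g.
\end{equation}
This proves the statements about the fibers.

The lower bound in \eqref{eq:equiv} and Fatou's lemma show that
$\mathscr X$ is complete. By the upper bound, $H^1(\R;\mathscr Y)$ embeds
continuously in $\mathscr X$. It is dense, as one sees by truncating
$\widehat w$ in $\xi$. Finite sums of products $\chi(t)\psi(\theta)$ of
test functions are dense in $H^1(\R;\mathscr Y)$. Hence the isometry
$u\mapsto w$ of Lemma~\ref{lem:fibers} has dense range in $\mathscr X$.
\end{proof}

On $\mathscr Y$, define the fiber deficit
\[
 D_\xi=\mathfrak b_\xi-\lambda_1(0)\|\cdot\|^2=D_0+\mathfrak d_\xi.
\]
The form $D_0$ is nonnegative. Its null space is the first eigenspace of
$\mathfrak b_0$, which is spanned by real functions. The next proof is a
quantitative version of the usual comparison of $\psi$ with $|\psi|$.

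\begin{lemma}[Ground state]\label{lem:ground}
The eigenvalue $\lambda_1(0)$ is simple and has an eigenfunction that is
positive almost everywhere.
\end{lemma}

\begin{proof}
Let $\psi\in\mathscr Y$ be real. Approximate it in $\mathscr Y$ by real
test functions $(\sin\theta)^{s-1/2}f_n$, and replace $f_n$ by
$(f_n^2+n^{-2})^{1/2}-n^{-1}$. This does not increase \eqref{eq:g}. The
new test functions converge to $|\psi|$ in $H$, because
$(\sin\theta)^{\tau-1}$ is integrable. By weak compactness,
$|\psi|\in\mathscr Y$, so $D_0[|\psi|]\geq0$. Now \eqref{eq:g} and
\eqref{eq:kernel} give
\begin{equation}\label{eq:signs}
 D_0[\psi]\geq\mathfrak g[\psi]-\mathfrak g[|\psi|]
 =8\int\psi_+(\theta)\psi_-(\varphi)\,d\nu
 \geq c\int_0^\pi\psi_+\,d\theta\int_0^\pi\psi_-\,d\theta.
\end{equation}
Thus a real first eigenfunction $\phi$ has one sign, say $\phi\geq0$.

Let $0\leq\eta\in C_c^\infty(0,\pi)$ and $\varepsilon>0$. Since
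$D_0[\phi-\varepsilon\eta]=\varepsilon^2D_0[\eta]$, inequality
\eqref{eq:signs} yields
\[
 \varepsilon D_0[\eta]\geq
 c\int_0^\pi(\phi-\varepsilon\eta)_+\,d\theta\int_{\{\phi=0\}}\eta\,d\theta.
\]
Letting $\varepsilon\downarrow0$, we find $\int_{\{\phi=0\}}\eta=0$ for
every such $\eta$. So $\phi>0$ almost everywhere. Two such functions
cannot be orthogonal, and simplicity follows.
\end{proof}

\section{The sharp constant and optimal stability}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:closed}, $\lambda_1(0)>0$, and on the energy space
\begin{equation}\label{eq:deficit}
 \mathcal H[u]-\lambda_1(0)\mathcal R[u]
 =\int_\R D_\xi[\widehat w(\xi)]\,d\xi.
\end{equation}
Since $D_\xi\geq\mathfrak d_\xi$, this is strictly positive for $u\neq0$
by \eqref{eq:dc}. Let $\phi$ be the normalized eigenfunction from
Lemma~\ref{lem:ground}. For
$\widehat w=\boldsymbol 1_{\{|\xi|<\varepsilon\}}\phi$, the right-hand
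side is at most $\varepsilon^2\mathfrak c[\phi]\,\mathcal R[u]$. Test
functions are dense in the energy space, so $\Lambda=\lambda_1(0)$, and
this value is not attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $g_0=\lambda_2(0)-\Lambda$ and $g_1=\lambda_1(1)-\Lambda$. Then
$g_0>0$ by simplicity. The number $g_1$ is the attained minimum of
$D_0+\mathfrak d_1$ on $\{\|\psi\|=1\}$. By \eqref{eq:dc},
\[
 0<g_1\leq\mathfrak d_1[\phi]<\mathfrak c[\phi]=\kappa<\infty.
\]

\smallskip\noindent\emph{Step 1: the inequality.}
Write $h=h(\xi)$ and note that
$\mathfrak n_\xi[\psi]=(1-h)\|Q\psi\|^2+h\|\psi\|^2$. By
\eqref{eq:concave},
\begin{equation}\label{eq:key}
 D_\xi[\psi]\geq(1-h)D_0[\psi]+hD_1[\psi]
 \geq(1-h)g_0\|Q\psi\|^2+hg_1\|\psi\|^2
 \geq\gamma\,\mathfrak n_\xi[\psi].
\end{equation}
The first inequality is strict if $\psi\neq0$ and $\xi\notin\{0,\pm1\}$.
Inserting this in \eqref{eq:deficit} proves \eqref{eq:stab}, with strict
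inequality for $u\neq0$.

\smallskip\noindent\emph{Step 2: optimality.}
For $j=0$, let $\psi$ be a normalized second eigenfunction of
$\mathfrak b_0$. For $j=1$, let it be a normalized first eigenfunction of
$\mathfrak b_1$. In both cases $D_j[\psi]=g_j$ and
$\mathfrak n_j[\psi]=1$. The functions $D_\xi[\psi]$ and
$\mathfrak n_\xi[\psi]$ are even and continuous in $\xi$. Hence, for
$\widehat w=\boldsymbol 1_{\{j<|\xi|<j+\varepsilon\}}\psi$, the ratio of
\eqref{eq:deficit} to $\Dist(u)^2$ tends to $g_j$ as
$\varepsilon\downarrow0$.

\smallskip\noindent\emph{Step 3: dispersion.}
The upper bound in \eqref{eq:disp} follows from
$D_\xi[\phi]\leq\kappa\xi^2$. For the lower bound, observe that
\begin{equation}\label{eq:Q}
 \mathfrak b_0[Q\psi]=D_0[\psi]+\Lambda\|Q\psi\|^2
 \leq(1+\Lambda/g_0)D_0[\psi].
\end{equation}
By \eqref{eq:coercive}, both $\|Q\psi\|^2$ and $\mathfrak c[Q\psi]$ are
therefore at most $CD_0[\psi]$. Now $\mathfrak c^{1/2}$ is a seminorm and
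$\mathfrak c[P\psi]=\kappa\|P\psi\|^2$. For $\xi\neq0$, the triangle
inequality and \eqref{eq:dc} give
\begin{equation}\label{eq:triangle}
 \begin{split}
 \sqrt\kappa\,\|\psi\|
 &\leq\mathfrak c[\psi]^{1/2}+\mathfrak c[Q\psi]^{1/2}
 +\sqrt\kappa\,\|Q\psi\|\\
 &\leq(1+\xi^{-2})^{1/2}\,\mathfrak d_\xi[\psi]^{1/2}+CD_0[\psi]^{1/2}.
 \end{split}
\end{equation}
By Cauchy--Schwarz, $\kappa\|\psi\|^2\leq(\xi^{-2}+1+C^2)D_\xi[\psi]$,
which is the lower bound.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:dim}]
Only non-attainment for $d\geq3$ remains. A nonzero extremal is
represented by a Cauchy sequence $u_n\in C_c^\infty(\R^d_+)$ with
\[
 \mathcal H_{d,s,2}[u_n]-\Lambda_{d,s,2,\tau}\mathcal R_{d,s,2,\tau}[u_n]
 \to0,\qquad \lim_n\mathcal R_{d,s,2,\tau}[u_n]>0.
\]
Let $U_n(X)=\|u_n(\cdot,X)\|_2$. Since
$\mathcal R[U_n-U_m]\leq\mathcal R_{d,s,2,\tau}[u_n-u_m]$, the $U_n$
converge in the weighted $L^2$ norm $\mathcal R^{1/2}$ to some $U\neq0$.
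On this weighted space $\Dist$ is a norm, and $\Dist^2\leq\mathcal R$.
In particular, \eqref{eq:stab} applies to $U_n$ by mollification. Together
with \eqref{eq:dim} and \eqref{eq:contraction}, it gives
$\Dist(U_n)\to0$. Thus $\Dist(U)=0$, a contradiction.
\end{proof}

\section{Minimizing frequencies and extremizing sequences}\label{sec:more}

Together with Theorem~\ref{thm:stab}, the next proposition contains
\cite[Theorem~1.4]{DY}. It also shows that $\pm1$ are the only possible
nonzero minimizing frequencies.

\begin{proposition}[The fiber quotient]\label{prop:mu}
For $\xi\neq0$, the infimum $\mu(\xi)$ of $D_\xi/\mathfrak n_\xi$ on
$\mathscr Y\setminus\{0\}$ is attained. With $\mu(0)=\min\{\kappa,g_0\}$,
the function $\mu$ is continuous on $\R$ and tends to infinity as
$|\xi|\to\infty$. Its minimum is $\gamma$, and $\mu(\xi)>\gamma$ for
$\xi\notin\{0,\pm1\}$.
\end{proposition}

\begin{proof}
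For $\xi\neq0$, the norm $\mathfrak n_\xi^{1/2}$ is equivalent to
$\|\cdot\|$, so the compact embedding gives a minimizer. Strictness in
\eqref{eq:key} then gives $\mu>\gamma$ outside $\{0,\pm1\}$. Since
$\mu(\pm1)=g_1<\kappa$, the minimum over these three points is $\gamma$.

For $0<\xi<\eta$, the ratios $D_\eta/D_\xi$ and
$\mathfrak n_\eta/\mathfrak n_\xi$ lie in $[1,\eta^2/\xi^2]$, by
\eqref{eq:series} and the definition of $h$. So the even function $\mu$ is
continuous away from zero. Testing with the first two eigenfunctions of
$\mathfrak b_0$ gives $\limsup_{\xi\to0}\mu(\xi)\leq\mu(0)$. For
$0<|\xi|\leq1$, multiplying \eqref{eq:triangle} by $|\xi|$ and squaring
gives
$\kappa\xi^2\|\psi\|^2\leq\mathfrak d_\xi[\psi]+C|\xi|D_\xi[\psi]$.
Adding $g_0\|Q\psi\|^2\leq D_0[\psi]$, we get
$\mu(0)\leq(1+C|\xi|)\mu(\xi)$. This proves continuity at zero.

For $\xi\geq1$, the function $\mu(\xi)=\lambda_1(\xi)-\Lambda$ is
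nondecreasing. Suppose it is bounded. By Lemma~\ref{lem:compact},
normalized first eigenfunctions of $\mathfrak b_{\xi_n}$ converge in $H$
and in $L^2$ to some $\psi\neq0$, along a sequence $\xi_n\to\infty$. The
forms $\mathfrak d_\xi$ are continuous on $L^2$ and increase with $\xi$,
so $\sup_\xi\mathfrak d_\xi[\psi]<\infty$. However, by the proof of
Lemma~\ref{lem:series},
\[
 \sup_\xi\mathfrak d_\xi[\psi]
 =4\sum_{j,k\geq0}\frac{c_jc_k|\psi_{j-k}|^2}{j+k+1+s}=\infty,
\]
because $c_j\geq1$ and some Fourier coefficient of $\psi$ is nonzero.
\end{proof}

Put $\rho(\xi)=\mathfrak d_\xi[\phi]=D_\xi[\phi]$. Let $e:\R\to H$ be
measurable with bounded support, and assume that
$\|e(\xi)-\phi\|\leq C|\xi|$ for all $\xi$. The simplest example is
$e=\boldsymbol 1_{[-1,1]}\phi$. The choice in \cite[Theorem~1.5]{DY} is a
cutoff, equal to one near zero, times the normalized first eigenfunction
$\phi_\xi$ of $\mathfrak b_\xi$ with $\langle\phi_\xi,\phi\rangle>0$. It
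is admissible, since
$\|\phi_\xi-\phi\|^2\leq2\|Q\phi_\xi\|^2\leq2\kappa\xi^2/g_0$.

\begin{proposition}[Two-sided estimate]\label{prop:two}
For $w\in\mathscr X$, define
$\widehat a(\xi)=\langle\widehat w(\xi),e(\xi)\rangle$ and $r=w-a\phi$.
With constants depending on $s$, $\tau$, and $e$,
\[
 \mathcal H[u]-\Lambda\mathcal R[u]\asymp
 \|r\|_{\mathscr X}^2+\int_\R\rho\,|\widehat a|^2\,d\xi.
\]
If $\mathcal R[u_n]=1$, then $\mathcal H[u_n]\to\Lambda$ if and only if
$w_n=a_n\phi+r_n$ with $\|r_n\|_{\mathscr X}\to0$, $\|a_n\|_2\to1$, and
$\int\rho\,|\widehat a_n|^2\,d\xi\to0$.
\end{proposition}

\begin{proof}
Fix $\xi$ and let $\psi=\widehat w(\xi)$. Any decomposition $w=a\phi+r$
satisfies
$D_\xi[\psi]\leq2\mathfrak b_\xi[\widehat r]+2\rho|\widehat a|^2$. This
gives the upper bound for the deficit and the sufficiency of the
criterion.

Choose $L\geq1$ such that $e=0$ outside $[-L,L]$. By \eqref{eq:key},
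$h(\xi)\|\psi\|^2\leq CD_\xi[\psi]$. If $|\xi|>L$, then $\widehat a=0$ and
$\mathfrak b_\xi[\widehat r]=D_\xi[\psi]+\Lambda\|\psi\|^2\leq CD_\xi[\psi]$.
If $|\xi|\leq L$, then
$\widehat r=Q\psi+\langle\psi,\phi-e(\xi)\rangle\phi$, and
\eqref{eq:equiv} and \eqref{eq:Q} give
\[
 \mathfrak b_\xi[\widehat r]+\rho|\widehat a|^2
 \leq C\bigl(\mathfrak b_0[Q\psi]+\xi^2\|\psi\|^2\bigr)\leq CD_\xi[\psi].
\]
Since $\Lambda\|\widehat r\|^2\leq\mathfrak b_\xi[\widehat r]$,
integration proves the lower bound. Necessity follows from it and from
$\bigl|\|a_n\|_2-1\bigr|\leq\|r_n\|_{\mathscr X}$.
\end{proof}

\begin{remark}
The limit of the best stability coefficient as $s\uparrow1$ is left open
in \cite{DY}. Theorem~1.6 of that paper states that
$\frac{2(1-s)}\pi\lambda_j(\xi)$ converges, for fixed $j$ and $\xi$, to
the corresponding eigenvalue $\lambda_j^{(1)}(\xi)$ of the local problem.
Combining that theorem with \eqref{eq:gamma} gives
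\[
 \lim_{s\uparrow1}\frac{2(1-s)}\pi\,\gamma
 =\min\{\lambda_2^{(1)}(0),\lambda_1^{(1)}(1)\}-\lambda_1^{(1)}(0).
\]
This remark is the only place where we rely on a result of \cite{DY}.
\end{remark}

\end{document}
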